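\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\def\g{\mathfrak{g}}
\def\u{\mathfrak{u}}
\def\a{\mathfrak{a}}
\def\sp{\mathfrak{sp}}
\def\W{\mathcal{W}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ad{\operatorname{ad}}
\def\Tr{\operatorname{Tr}}
\def\I{\operatorname{I}}
\def\la{\langle}
\def\ra{\rangle}
\def\pint{\langle\cdot,\cdot\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Harmonic almost complex structures]{A short proof of the harmonicity criterion for almost complex structures on almost abelian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C15, 53C43, 22E25}
\keywords{Harmonic almost complex structure, almost abelian Lie group, rough Laplacian, Gray-Hervella classes}

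\begin{document}

\begin{abstract}
An orthogonal almost complex structure is harmonic when it commutes with its rough Laplacian. Andrada and Tolcachier determined which left invariant structures on an almost abelian Lie group have this property. We derive their theorem from two one-line matrix identities, and we show that one of its two conditions becomes linear when the group is not unimodular. We also give a short proof of their description of the Gray-Hervella classes on these groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be an almost Hermitian manifold, so that $J$ is a skew-symmetric endomorphism of $TM$ with $J^2=-\I$, and let $\nabla$ be the Levi-Civita connection. For compact $M$, the energy $\int_M\|\nabla J\|^2\operatorname{vol}_g$ measures how far the structure is from being K\"ahler. Wood \cite{Wood-Crelle,Wood} found that, with $g$ fixed, its critical points are the solutions of
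\begin{equation}\label{eq:harmonic}
[J,\nabla^*\nabla J]=0,\qquad \text{where}\quad
\nabla^*\nabla J=\sum_i\big(\nabla_{e_i}(\nabla_{e_i}J)-\nabla_{\nabla_{e_i}e_i}J\big)
\end{equation}
in any local orthonormal frame $\{e_i\}$. Whether or not $M$ is compact, a solution of \eqref{eq:harmonic} is called \textit{harmonic}.

Gonz\'alez-D\'avila and Mart\'in Cabrera \cite{GM} studied this equation through the intrinsic torsion, in the wider setting of $G$-structures. On almost abelian Lie groups, invariant harmonic $G_2$-structures were described by Moreno \cite{Mor}, and invariant harmonic almost complex structures by Andrada and Tolcachier \cite[Theorem 3.3]{AT}. The latter theorem turns \eqref{eq:harmonic} into two quadratic conditions on the matrix that defines the group. It yields many compact examples, and it was used recently in \cite{FFLMS} to compare harmonic $\operatorname{U}(2)$- and $\operatorname{SU}(2)$-structures.

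The purpose of this note is to prove that theorem more simply. The only earlier proof we know is the original one. It first expands $[J,\nabla^*\nabla J]$ on an arbitrary almost Hermitian manifold, then evaluates the iterated covariant derivatives on vectors, and finally computes three families of matrix coefficients. We start from the same formula for the connection, due to Milnor \cite{Mi}, but we replace the first two calculations by two observations:
\begin{itemize}
\item up to terms that commute with $J$, the double commutator $[X,[X,J]]$ equals $-2XJX$;
\item if $X$ is skew-symmetric of rank two, then $XJX$ is a multiple of $X$.
\end{itemize}
Along the abelian ideal the connection operators have rank at most two. Their total contribution to the Laplacian therefore reduces to a single connection operator, and harmonicity says that one explicit matrix, \eqref{eq:K} below, commutes with $J$. The two conditions of the theorem come from one column and one block of the commutator.

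Separating the $J$-linear and $J$-antilinear parts of an operator is standard in this subject \cite{Wood,GM}, and the double commutator is computed for antilinear $X$ in \cite{FLMS}. Our first observation does, for invariant structures, the job of \cite[Lemma 3.2]{AT}, and the symmetries of the commutator used in the last step were also used in \cite{AT}. The proof of the criterion given here does not depend on any result from these papers.

The note is arranged as follows. In \S\ref{section:prelim} we write the rough Laplacian and the connection as matrices. The criterion is proved in \S\ref{section:main} (Theorem \ref{theorem:main}), where we also sharpen it for non-unimodular groups. In \S\ref{section:GH}, which is not needed for the criterion, we recover the other general theorem of \cite{AT}, the description of the Gray-Hervella classes, by examining the four irreducible components instead of the sixteen classes.

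\section{Preliminaries}\label{section:prelim}

Let $G$ be a Lie group with a left invariant almost Hermitian structure, and let $(J,\pint)$ be the induced structure on its Lie algebra $\g$. For $x\in\g$ we write $\Lambda_x$ for the skew-symmetric operator $y\mapsto\nabla_xy$ on $\g$. If $T$ is a left invariant field of endomorphisms, then so is $\nabla_xT$, and $\nabla_xT=[\Lambda_x,T]$. Hence, for an orthonormal basis $\{e_i\}$ of $\g$, the definition in \eqref{eq:harmonic} reads
\begin{equation}\label{eq:rough}
\nabla^*\nabla J=\sum_i[\Lambda_{e_i},[\Lambda_{e_i},J]]-[\Lambda_h,J],\qquad h=\sum_i\Lambda_{e_i}e_i.
\end{equation}
This operator is skew-symmetric, being a sum of commutators of skew-symmetric operators. Since \eqref{eq:harmonic} is a local equation, everything below applies equally to the quotients $\Gamma\backslash G$ by discrete subgroups.

\subsection{Almost abelian Lie groups}

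Suppose that $G$ is \textit{almost abelian}, which means that $\g$ contains an abelian ideal $\u$ of codimension one. Fix a unit vector $e_0\perp\u$, and split $L=\ad_{e_0}$ as $L=S+A$ with $S$ symmetric and $A$ skew-symmetric. Both $S$ and $A$ annihilate $e_0$ and take values in $\u$. The group is unimodular exactly when $\Tr S=0$.

For $a,b\in\g$ put $a\wedge b=ab^t-ba^t$, that is, $(a\wedge b)z=\la b,z\ra a-\la a,z\ra b$. The Levi-Civita connection is (cf.\ \cite{Mi})
\begin{equation}\label{eq:nabla}
\Lambda_{e_0}=A,\qquad \Lambda_u=e_0\wedge Su\quad(u\in\u).
\end{equation}
Indeed, these operators are skew-symmetric, and the torsion vanishes because $\Lambda_{e_0}u-\Lambda_ue_0=Au+Su=[e_0,u]$ and $\Lambda_uv=\la Su,v\ra e_0$ is symmetric in $u,v\in\u$. In particular, $h=(\Tr S)e_0$.

\section{Harmonic almost complex structures on almost abelian Lie algebras}\label{section:main}

Let $\g$ be almost abelian of dimension $2n$. Set $e_1=Je_0$, let $\a=\{e_0,e_1\}^\perp$, and let $J'$ be the restriction of $J$ to $\a$. We complete $e_0,e_1$ to an orthonormal basis $e_0,\dots,e_{2n-1}$ with $Je_{2k}=e_{2k+1}$. Following the notation of \cite{AT}, on $\u=\R e_1\oplus\a$ we write
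\begin{equation}\label{eq:blocks}
L=\begin{bmatrix}\mu&w_0^t\\ v_0&D\end{bmatrix},\qquad
S=\begin{bmatrix}\mu&\gamma^t\\ \gamma&D_s\end{bmatrix},\qquad
A=\begin{bmatrix}0&-\rho^t\\ \rho&D_a\end{bmatrix}.
\end{equation}

For endomorphisms $X,Y$ of $\g$, the notation $X\equiv Y$ will mean that $X-Y$ commutes with $J$. Thus $J$ is harmonic precisely when $\nabla^*\nabla J\equiv0$.

\begin{lemma}\label{lemma:identities}
For every endomorphism $X$ of $\g$ and all $a,b\in\g$:
\begin{enumerate}
\item[\rm(a)] $[X,J]\equiv2XJ$ and $[X,[X,J]]\equiv-2XJX$;
\item[\rm(b)] $(a\wedge b)J(a\wedge b)=\la Ja,b\ra\,a\wedge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The differences are $-(XJ+JX)$ and $X^2J+JX^2$, which commute with $J$ because $J^2=-\I$.

(b) Since $a^tJa=b^tJb=0$, the product equals $a(b^tJa)b^t+b(a^tJb)a^t=\la Ja,b\ra(ab^t-ba^t)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{AT}}]\label{theorem:main}
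An orthogonal almost complex structure $J$ on a metric almost abelian Lie algebra is harmonic if and only if the blocks in \eqref{eq:blocks} satisfy
\begin{enumerate}
\item[\rm(i)] $\mu\gamma+D_s\gamma-(\Tr S)\rho-J'D_aJ'\rho=0$,
\item[\rm(ii)] $D_aJ'D_aJ'-J'D_aJ'D_a+(\Tr S)[D_a,J']J'=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:nabla} and Lemma \ref{lemma:identities}(b),
\[
\sum_{i\geq1}\Lambda_{e_i}J\Lambda_{e_i}=\sum_{i\geq1}\la e_1,Se_i\ra\Lambda_{e_i}=\Lambda_{Se_1}=e_0\wedge S^2e_1.
\]
Therefore \eqref{eq:rough} and Lemma \ref{lemma:identities}(a) give
\begin{equation}\label{eq:K}
-\tfrac12\nabla^*\nabla J\equiv K:=AJA+(\Tr S)AJ+e_0\wedge S^2e_1.
\end{equation}
The operator $H=[K,J]=\frac12[J,\nabla^*\nabla J]$ is skew-symmetric and anticommutes with $J$. If it annihilates $e_0$, it therefore annihilates $e_1$ and takes values in $\a$. So $J$ is harmonic if and only if $He_0$ and the diagonal block of $H$ on $\a$ both vanish.

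From \eqref{eq:blocks} we have $Ae_1=\rho$ and $S^2e_1=ce_1+\mu\gamma+D_s\gamma$ for some $c\in\R$. Also $AJ\rho=D_aJ'\rho$, since $J\rho\perp\rho$. Hence
\[
JHe_0=Ke_0+JKe_1=\big((\Tr S)\rho-S^2e_1\big)+\big(J'D_aJ'\rho+ce_1\big),
\]
which is minus the left-hand side of (i).

Since $AJe_1=-Ae_0=0$, the block of $K$ on $\a$ is $D_aJ'D_a+(\Tr S)D_aJ'$. The block of $H$ is its commutator with $J'$, which is the left-hand side of (ii).
\end{proof}

Outside the unimodular case, the quadratic condition (ii) can be replaced by a linear one. This is not noted in \cite{AT}; a similar phenomenon for $G_2$-structures appears in \cite{Mor}.

\begin{corollary}\label{corollary:nonunimodular}
Assume that $\g$ is not unimodular. Then $J$ is harmonic if and only if
\[
[D_a,J']=0\qquad\text{and}\qquad \mu\gamma+D_s\gamma+D_a\rho=(\Tr S)\rho.
\]
\end{corollary}

\begin{proof}
Write $D_a=P+Q$, where $P$ and $Q$ are skew-symmetric, $P$ commutes with $J'$ and $Q$ anticommutes with it. Then $J'D_aJ'=Q-P$, and (ii) becomes
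\begin{equation}\label{eq:PQ}
[P,Q]=(\Tr S)Q.
\end{equation}
Multiplying by $Q$ and taking traces, we get $(\Tr S)\Tr(Q^2)=0$. As $\Tr S\neq0$ and $Q$ is skew-symmetric, (ii) holds exactly when $Q=0$. In that case $J'D_aJ'=-D_a$, and (i) takes the stated form.
\end{proof}

\begin{example}
The corollary fails for unimodular algebras. Take $n=3$ and $v_0=w_0=0$, and define a skew-symmetric $D$ by $De_2=e_4$, $De_3=-e_5$, $De_4=-e_2$, $De_5=e_3$. Then (i) holds trivially, while $P=0$, $Q=D$ and $\Tr S=\mu$. By \eqref{eq:PQ}, $J$ is harmonic exactly when $\mu=0$, although $[D_a,J']\neq0$.
\end{example}

\section{Gray-Hervella classes on almost abelian Lie algebras}\label{section:GH}

In this section $n\geq3$. Let $\omega=\la J\cdot,\cdot\ra$, and let
\[
N(x,y)=[x,y]+J([Jx,y]+[x,Jy])-[Jx,Jy]
\]
be the Nijenhuis tensor. Gray and Hervella \cite{GH} split $\nabla\omega$ into four components $\xi_i\in\W_i$, where the $\W_i$ are irreducible $\operatorname{U}(n)$-modules. A structure belongs to the class $\bigoplus_{i\in I}\W_i$ when $\xi_j=0$ for all $j\notin I$. We use the standard description of the components, valid on every almost Hermitian manifold (see \cite{GH,FFS}):
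\begin{itemize}
\item $\xi_1=0$ if and only if $(d\omega)^{3,0}=0$;
\item $\xi_2=0$ if and only if $\la N(\cdot,\cdot),\cdot\ra$ is a $3$-form;
\item $\xi_3=0$ if and only if $d\omega-\theta\wedge\omega$ has type $(3,0)+(0,3)$ for some $1$-form $\theta$;
\item $\xi_4=0$ if and only if $d\omega$ is primitive, that is, $\sum_k d\omega(e_{2k},e_{2k+1},\cdot)=0$.
\end{itemize}

For almost abelian Lie algebras, individual classes were treated in \cite{LRV,LW,AO,FP}, and the full list was obtained class by class in \cite[Theorem 4.2]{AT}. The following is an equivalent form of that list. Here $\sp(n-1,\R)$ is the space of endomorphisms $X$ of $\a$ with $J'X+X^tJ'=0$.

\begin{theorem}\label{theorem:GH}
In the notation of \eqref{eq:blocks}:
\begin{enumerate}
\item[\rm(1)] $\xi_1=0$ if and only if $[D_a,J']=0$;
\item[\rm(2)] $\xi_2=0$ if and only if $w_0=0$ and $[D,J']=0$;
\item[\rm(3)] $\xi_3=0$ if and only if $v_0=0$ and $D\in\R\I\oplus\,\sp(n-1,\R)$;
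\item[\rm(4)] $\xi_4=0$ if and only if $v_0=0$ and $\Tr D=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The form $d\omega$ vanishes on $\u$, and $d\omega(e_0,u,v)=-\omega(Lu,v)-\omega(u,Lv)$ for $u,v\in\u$. Since $\omega(e_1,\u)=0$, in terms of the dual basis $\{e^i\}$ we obtain
\begin{equation}\label{eq:domega}
d\omega=-e^0\wedge(e^1\wedge\alpha+\sigma).
\end{equation}
Here $\alpha=\omega(v_0,\cdot)$ and $\sigma=\la B\cdot,\cdot\ra$ are forms on $\a$, extended by zero, and
\[
B=J'D+D^tJ'=(J'D_s+D_sJ')+[J',D_a].
\]

(1) As $e^0\wedge e^1$ has type $(1,1)$, we have $(d\omega)^{3,0}=-(e^0)^{1,0}\wedge\sigma^{2,0}$. This vanishes exactly when $\sigma^{2,0}=0$, that is, when $B$ commutes with $J'$. Now $J'D_s+D_sJ'$ commutes with $J'$ and $[J',D_a]$ anticommutes with it, so the condition is $[D_a,J']=0$.

(2) The tensor $N$ vanishes on $\a\times\a$ and on $(e_0,e_1)$. Any three distinct basis vectors include such a pair, so $\la N(\cdot,\cdot),\cdot\ra$ is a $3$-form exactly when $N=0$. For $x\in\a$ we have $N(e_1,x)=-JN(e_0,x)$ and
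\[
N(e_0,x)=(L+JLJ)x=\la w_0,x\ra e_1-\la w_0,Jx\ra e_0+(D+J'DJ')x,
\]
which gives (2).

(3) Suppose that $d\omega-\theta\wedge\omega$ has type $(3,0)+(0,3)$. Then it vanishes on $(e_0+ie_1,Z,W)$ for all $Z,W\in\a^{1,0}$. Since $\omega$ is zero on each pair of these vectors, \eqref{eq:domega} gives $\sigma(Z,W)=0$. Thus $(d\omega)^{3,0}=0$, and we conclude that $\xi_3=0$ is equivalent to $d\omega=\theta\wedge\omega$ for some $\theta$. On $\u$ this equation reads $\theta\wedge\omega=0$, and $\omega|_\u$ has rank $2n-2\geq4$, so it forces $\theta|_\u=0$. Writing $\theta=-2\lambda e^0$, the equation becomes $\alpha=0$ and $B=2\lambda J'$, that is, $v_0=0$ and $D-\lambda\I\in\sp(n-1,\R)$.

(4) We have $\sum_{k\geq1}\sigma(e_{2k},e_{2k+1})=\Tr D$, so $\sum_{k\geq 0} d\omega(e_{2k},e_{2k+1},\cdot)=-\alpha-(\Tr D)e^0$.
\end{proof}

Each row of the table in \cite[Theorem 4.2]{AT} is obtained by imposing the conditions above for the summands that the class omits. (The scalar part of $D$ in (3) is $\frac{\Tr D}{2n-2}\I$, because elements of $\sp(n-1,\R)$ have trace zero.) The coincidences between classes found there follow as well.

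\begin{corollary}
If $\xi_2=0$ or $\xi_3=0$, then $\xi_1=0$. Hence, on almost abelian Lie algebras, adding $\W_1$ does not enlarge any of the classes
\[
\{0\},\quad \W_2,\quad \W_3,\quad \W_4,\quad \W_2\oplus\W_4,\quad \W_3\oplus\W_4.
\]
Moreover, if $\g$ is not unimodular and $J$ is harmonic, then the structure belongs to $\W_2\oplus\W_3\oplus\W_4$.
\end{corollary}

\begin{proof}
The conditions on $D$ in (2), in (3) and in Corollary \ref{corollary:nonunimodular} each imply $[D_a,J']=0$.
\end{proof}

\end{document}
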